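\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf\Large Asymptotically sharp Tur\'an bounds for daisies and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(s,t)$-daisy is an $r$-graph obtained by adding a common stem to all edges of the complete $s$-graph on $t$ vertices. If an $r$-graph misses at least $m$ edges of every such daisy, then by averaging its complement has density at least $m/\binom ts$. We prove that this bound is asymptotically sharp, uniformly in $r$, whenever $\kappa=\min\{s,t-s\}\ge2$ and $t\kappa\log\kappa\ll m\ll\binom ts$. As a consequence, we determine the distance from $1$ of the limiting Tur\'an density of every such daisy up to a factor $O(\kappa^2\log\kappa)$. The previous bounds were a factor exponential in $\kappa$ apart.

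We also prove the corresponding formula for the local density problem of Johnson and Talbot: for $m\gg d^2$, the least density of a set with at least $m$ points in every $d$-dimensional subcube of a large hypercube is $(1+o(1))m/2^d$. The analogous statement holds for edges.
\end{abstract}

\section{Introduction}

We identify an $r$-uniform hypergraph, or $r$-graph, with its set of edges, and write $\pi(F)$ for the Tur\'an density of an $r$-graph $F$. Logarithms without a base are natural. For disjoint sets $S$ and $P$ of sizes $r-s$ and $t$, the \emph{$(s,t)$-daisy} with \emph{stem} $S$ and \emph{petal set} $P$ is
\[
    \D_r(s,t):=\left\{S\cup T:T\in\binom Ps\right\}.
\]
The density $\pi(\D_r(s,t))$ is nonincreasing in $r$. Bollob\'as--Leader--Malvenuto~\cite{BLM11}, who introduced daisies in connection with Tur\'an problems in the hypercube, conjectured that it always tends to zero. This is true when $\min\{s,t-s\}\le1$. Ellis--Ivan--Leader~\cite{EIL24} showed, by a linear-algebraic construction, that it fails for $(s,t)=(2,4)$, and hence in all remaining cases. The problem is therefore to estimate
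\[
    \delta(s,t):=1-\lim_{r\to\infty}\pi(\D_r(s,t)),\qquad 2\le s\le t-2.
\]

The case $s=2$ is well understood. Hou--Hou--Liu--Zeng--Zhang~\cite{HHLZZ26} proved that $\delta(2,t+1)\ge 1/t+1/(12t^2)$, and the construction in~\cite{EIL24} matches the order of the second term when $t-1$ is a prime power. For general $s$, the standard lower bound comes from de Caen's theorem on the complete $s$-graph $K_t^s$.

\begin{theorem}[\cite{Cae83}]\label{THM:deCaen}
For $t>s\ge2$, we have $1-\pi(K_t^s)\ge\binom{t-1}{s-1}^{-1}$.
\end{theorem}

In the other direction, Ellis--Ivan--Leader proved that $\delta(s,8s+1)=O(2^{-s})$ for even $s$. Peji\'c~\cite{Pej26} recently showed that $\delta(s,t)=O_s(t^{1-s})$, which is the correct order for fixed $s$. Both estimates exceed de Caen's bound by a factor exponential in $s$.

We study a more general problem, which turns out to have an asymptotically exact answer. For real $0<m\le\binom ts$, let $\pi_m(\D_r(s,t))$ be the limit, as $n\to\infty$, of the maximum density of an $r$-graph on $[n]$ that misses at least $m$ edges of every $(s,t)$-daisy in $\binom{[n]}r$. Thus $\pi_1=\pi$, and averaging over all daisies gives $1-\pi_m\ge m/\binom ts$. Put
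\[
    \kappa:=\min\{s,t-s\}
    \qquad\text{and}\qquad
    h(s,t):=t\kappa\log\min\{\kappa,t/\kappa\}.
\]
Our main result says that the averaging bound is asymptotically sharp, however large the stem is.

\begin{theorem}\label{THM:main}
For every $\varepsilon>0$ there is a constant $C$ such that the following holds. If $2\le s\le t-2$, $r\ge s$ and $Ch(s,t)\le m\le\binom ts/C$, then
\[
    \frac{m}{\binom ts}\le 1-\pi_m(\D_r(s,t))\le(1+\varepsilon)\frac{m}{\binom ts}.
\]
\end{theorem}

Some restriction on $m$ is needed at each end. For $s=2$ and $m>\frac12\binom t2$ we have $\pi_m=0$, because dense graphs contain large complete bipartite graphs. At the lower end, the next theorem shows that the conclusion fails for $m<t/(2\kappa)$ when $\varepsilon\le1$ and $r$ is large. In particular, the threshold $h(s,t)$ has the right order for bounded $\kappa$.

\begin{theorem}\label{THM:daisy}
There is an absolute constant $C$ such that, whenever $2\le s\le t-2$,
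\[
    \frac1{\binom{t-1}{\kappa-1}}\le\delta(s,t)\le
    \frac{C\kappa^2\log\min\{\kappa,t/\kappa\}}{\binom{t-1}{\kappa-1}}.
\]
\end{theorem}

For example, $\delta(s,8s+1)=(7^7/8^8+o(1))^s$, where $8^8/7^7>20$. When $s$ and $t-s$ are comparable, the upper bound has the same order as Sidorenko's bound~\cite{Sid97} for $K_t^s$, in which there is no stem at all.

We also consider the hypercube $Q_n$, whose vertices are the subsets of $[n]$. Johnson--Talbot~\cite{JT10} studied the largest density of a vertex set with at most $L$ points in every $d$-dimensional subcube. Alon~\cite{Alo24} observed that such sets are exactly the codes that can be list-decoded from $d$ erasures with list size $L$. We use the complementary formulation and treat edges at the same time. Call vertices \emph{$0$-faces} and edges \emph{$1$-faces}, so that $Q_d$ has $N_0(d)=2^d$ and $N_1(d)=d2^{d-1}$ of them, respectively. Let $\gamma_\ell(d,m)$ be the limit, as $n\to\infty$, of the least density of a set of $\ell$-faces of $Q_n$ having at least $m$ members in every $d$-dimensional subcube. The limit exists by averaging.

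\begin{theorem}\label{THM:cube}
For every $\varepsilon>0$ there is a constant $C$ such that, for $\ell\in\{0,1\}$ and $Cd^2\le m\le N_\ell(d)$,
\[
    \frac m{N_\ell(d)}\le\gamma_\ell(d,m)\le(1+\varepsilon)\frac m{N_\ell(d)}.
\]
\end{theorem}

Unions of layers give this formula when $m/N_\ell(d)$ is bounded away from zero. However, a union of vertex layers that meets every subcube has density at least $1/(d+1)-o(1)$, whereas Theorem~\ref{THM:cube} reaches exponentially small densities. By monotonicity in $m$, it also shows that the densities $\gamma_\ell(d,1)$ studied in~\cite{AKS07,EIL24} are $2^{-d+O(\log d)}$. We do not determine the polynomial factor there, or in Theorem~\ref{THM:daisy}.

We now describe the method and its sources. As in~\cite{EIL24}, we assign random vectors to the vertices and delete the few sets that are linearly degenerate. We then label each set by the intersection of its span with a fixed subspace whose dimension is bounded independently of $r$. This is related to an idea of Pikhurko--Yang--Zhu~\cite{PYZ26}, who map the circuit vector of an $r$-set to a four-dimensional space. The labels on a daisy form one of boundedly many patterns, so we can delete a random collection of labels and use a union bound. Random deletion on a bounded template is a familiar device; see~\cite{FR85,Sid97,Pej26}. The key step is Lemma~\ref{LEM:distinct}: \emph{every} daisy has either many degenerate edges or almost no repeated labels. When $t$ is much larger than $s$, we combine this with the construction of Peji\'c~\cite{Pej26}.

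\paragraph{Organization of the paper.}
Section~\ref{SEC:construction} introduces the labels and proves the key lemma. Theorems~\ref{THM:main} and~\ref{THM:daisy} are proved in Section~\ref{SEC:daisy}, and Theorem~\ref{THM:cube} in Section~\ref{SEC:cube}.

\section{The construction}\label{SEC:construction}

Let $V$ be a finite-dimensional vector space over $\F_2$, let $E$ be a subspace, and let $v_1,\dots,v_n\in V$. For $X\subseteq[n]$, define
\[
    U(X):=\operatorname{span}\{v_i:i\in X\}
    \qquad\text{and}\qquad
    \tr(X):=U(X)\cap E.
\]
We call $\tr(X)$ the \emph{trace} of $X$. The set $X$ is \emph{independent} if $\dim U(X)=|X|$, and \emph{spanning} if $U(X)+E=V$. It is \emph{degenerate} if at least one of these properties fails.

Suppose that the $v_i$ are chosen independently and uniformly. A union bound over nonzero linear relations, and another over nonzero functionals on $V/E$, give
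\begin{equation}\label{EQ:degenerate}
    \mathbb P(X\text{ is degenerate})\le 2^{1-k}
    \quad\text{if }\dim V=|X|+k\text{ and }\dim (V/E)=\max\{|X|-k,0\}.
\end{equation}
The next two lemmas hold for every choice of the vectors.

\begin{lemma}\label{LEM:modular}
If $X\cap X'$ is spanning and $\tr(X)=\tr(X')$, then $U(X)=U(X')$. If in addition $X\cup X'$ is independent, then $X=X'$.
\end{lemma}

\begin{proof}
Write $x\in U(X)$ as $y+e$ with $y\in U(X\cap X')$ and $e\in E$. Then $e\in\tr(X)$. Thus $U(X)=U(X\cap X')+\tr(X)$, and likewise for $X'$. Finally, distinct subsets of an independent set have distinct spans.
\end{proof}

\begin{lemma}\label{LEM:distinct}
Let $\eta>0$, let $s$ be sufficiently large in terms of $\eta$, and let $t\ge2s$. If an $(s,t)$-daisy has at most $s^7$ degenerate edges, then its stem is independent and its edges have at least $(1-\eta)\binom ts$ distinct traces.
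\end{lemma}

\begin{proof}
Let $S$ be the stem and $P$ the petal set. Since $\binom ts>s^7$, some edge is nondegenerate, so $S$ is independent. Put $W:=V/U(S)$, and let $\bar E$ and $u_i$ be the images of $E$ and $v_i$ in $W$. For $T\subseteq P$, write $\langle T\rangle:=\operatorname{span}\{u_i:i\in T\}$. A \emph{relation} is a set $Y\subseteq P$ with $\sum_{i\in Y}u_i=0$. The relations form a vector space under symmetric difference. Let $\Phi$ be the space of linear functionals on $W$ that vanish on $\bar E$.

Since $\binom{t-s+8}8\ge\binom{s+8}8>s^7$, we have the following two facts.
\begin{itemize}
\item[(R)] Every nonempty relation has at least $s-7$ elements. Otherwise at least $\binom{t-s+8}8$ edges contain it, and none of them is independent.
\item[(F)] Every nonzero $\varphi\in\Phi$ vanishes on $u_i$ for at most $s+7$ petals $i$. Otherwise at least $\binom{s+8}s$ edges are not spanning.
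\end{itemize}
Put $b:=\log_2s+16$.

\begin{claim}\label{CLAIM:Plotkin}
We have $\dim\Phi\le b$. Also, the relations contained in any given set of at most $2s$ petals form a space of dimension at most $b$.
\end{claim}

\begin{proof}
Evaluate the members of $\Phi$ on $2s$ fixed petals. By (F), this map is injective. By (F) and (R), both spaces can therefore be viewed as binary linear codes of length $2s$ whose nonzero words have weight at least $w:=s-7$.

We use Plotkin's argument. Let $M$ be the number of words of such a code that vanish on the first $15$ coordinates. Each of the other $2w-1$ coordinates is nonzero in at most $M/2$ of these words. Hence $w(M-1)\le(2w-1)M/2$, so $M\le2w$. The whole code has at most $2^{15}M\le2^{16}s$ words.
\end{proof}

Call $T\in\binom Ps$ \emph{typical} if
\begin{itemize}
\item[(a)] $S\cup T$ is nondegenerate;
\item[(b)] every nonzero $\varphi\in\Phi$ satisfies $\varphi(u_i)\ne0$ for more than $2b$ elements $i\in T$;
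\item[(c)] $u_i\notin\langle T\rangle$ for all $i\in P\setminus T$.
\end{itemize}

\begin{claim}\label{CLAIM:typical}
A uniformly random $T\in\binom Ps$ is typical with probability at least $1-\eta$.
\end{claim}

\begin{proof}
We use Hoeffding's inequality~\cite{Hoe63}: if a proportion $\theta$ of a finite set is marked, then the number of marked elements in a random $j$-subset differs from $\theta j$ by at least $xj$ with probability at most $2e^{-2x^2j}$.

Condition (a) fails with probability at most $s^7/\binom{2s}s$. By (F), each nonzero $\varphi\in\Phi$ is nonzero on at least $t/3$ petals. Since $|\Phi|\le2^{16}s$, condition (b) fails with probability $e^{-\Omega(s)}$.

If (c) fails, there is a relation $Y$ with $|Y\setminus T|=1$. Then $|Y|\le s+1$, and (R) gives $|T\setminus Y|\le8$. Expose the elements of $T$ in random order, and let $T_1$ consist of the first $\lceil3s/4\rceil$. At most one relation $Y$ satisfies $|Y|\le s+1$ and $|T_1\setminus Y|\le8$. Indeed, the symmetric difference of two such relations has size at most
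\[
    2(s+1)-2(3s/4-16)<s-7,
\]
so it is empty by (R). If this relation exists, it contains at most $s/4+9$ elements of $P\setminus T_1$, which is less than a third of that set. For (c) to fail, all but at most $8$ of the remaining $\lfloor s/4\rfloor$ elements of $T$ must lie in $Y$. This has probability $e^{-\Omega(s)}$.
\end{proof}

It remains to show that distinct typical sets $T,T'$ give distinct traces. Suppose that $\tr(S\cup T)=\tr(S\cup T')$. Passing to $W$, we obtain $\langle T\rangle\cap\bar E=\langle T'\rangle\cap\bar E$. By (a), this space has dimension $s-\dim\Phi\ge s-b$, so $\dim\langle T\cup T'\rangle\le s+b$. Since $|T\cup T'|=s+|T\setminus T'|$, the relations inside $T\cup T'$ form a space of dimension at least $|T\setminus T'|-b$. Claim~\ref{CLAIM:Plotkin} now gives
\[
    |T\setminus T'|\le2b.
\]
By (b), no nonzero member of $\Phi$ vanishes on $\langle T\cap T'\rangle$. In other words, $S\cup(T\cap T')$ is spanning. Lemma~\ref{LEM:modular} gives $\langle T\rangle=\langle T'\rangle$, contrary to (c).
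\end{proof}

We will select labels at random, using the following form of Chernoff's bound.

\begin{lemma}\label{LEM:Chernoff}
Let $0<\eta\le1$, and give the elements of a finite set weights in $[0,K]$. Select each element independently with probability $p$. If the expected selected weight is $\mu\ge(1+\eta)m$, then the selected weight is less than $m$ with probability at most $\exp(-\eta^2m/(4K))$.
\end{lemma}

\begin{proof}
The usual lower-tail bound is $\exp(-(\mu-m)^2/(2K\mu))$, and $(\mu-m)^2/\mu\ge\eta^2m/(1+\eta)$.
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:daisy}}\label{SEC:daisy}

It is convenient to work with the missing edges. For $0<\alpha\le1$, call $\A\subseteq\binom{[n]}r$ an \emph{$(s,t,\alpha)$-cover} if it contains at least $\alpha\binom ts$ edges of every $(s,t)$-daisy. Let $\tau(s,t,\alpha)$ be the supremum, over all $r\ge s$ and $n\ge r+t-s$, of the least density of such a cover. It is nondecreasing in $\alpha$.

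\begin{lemma}\label{LEM:basic}
The following statements hold.
\begin{itemize}
\item[(i)] For $m=\alpha\binom ts$, the quantity $1-\pi_m(\D_r(s,t))$ is nondecreasing in $r$ and tends to $\tau(s,t,\alpha)$.
\item[(ii)] $\tau(s,t,\alpha)=\tau(t-s,t,\alpha)$.
\item[(iii)] If $s'\le s$ and $0\le t'-s'\le t-s$, then $\tau(s,t,\alpha)\le\tau(s',t',\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting a random vertex from a cover, or taking the link of a random vertex, gives a cover with the same expected density. Thus the least density is nondecreasing in each of $r$ and $n-r$, which proves (i). For (ii), replace every edge by its complement in $[n]$. For (iii), take an $(s,t)$-daisy, move $s-s'$ random petals to the stem, and keep $t'$ of the other petals at random. Every edge is equally likely to belong to the resulting $(s',t')$-daisy. Hence every $(s',t',\alpha)$-cover is an $(s,t,\alpha)$-cover.
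\end{proof}

We first treat the case in which $s$ is large and $t$ is bounded by a power of $s$.

\begin{lemma}\label{LEM:polynomial}
For $0<\eta\le1/10$ there are positive constants $C_1,s_1,\alpha_1$ such that $\tau(s,t,\alpha)\le(1+6\eta)\alpha$ whenever
\[
    s\ge s_1,\qquad 2s\le t\le s^5,\qquad \alpha\le\alpha_1,\qquad \alpha\binom ts\ge C_1h(s,t).
\]
\end{lemma}

\begin{proof}
Choose $C_1$ large in terms of $\eta$, then $s_1$ large in terms of both, and put $\alpha_1:=4^{-s_1}$. Along the sequence of pairs
\[
    (2,4),\ (3,6),\ \dots,\ (s,2s),\ (s,2s+1),\ \dots,\ (s,t),
\]
the function $h$ increases, and the binomial coefficient grows by a factor of at most $4$ in each step. Let $(s',t')$ be the first pair with $\alpha\binom{t'}{s'}\ge C_1h(s',t')$. It is not $(2,4)$, so $\alpha\binom{t'}{s'}\le4C_1h(s',t')$. Either $s'=s$, or $t'=2s'$ and $4^{s'}\ge1/\alpha$. In both cases $s'\ge s_1$. By Lemma~\ref{LEM:basic}(iii), we may replace $(s,t)$ by $(s',t')$ and assume that $m:=\alpha\binom ts$ satisfies
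\[
    C_1h(s,t)\le m\le4C_1h(s,t)\le s^7.
\]

Put $k:=\lceil\log_2\binom ts\rceil$. Then $s\le k\le t$. Since $\binom ts\le(et/s)^s$ and $2\le t/s\le s^4$, we also have $kt=O(h(s,t))$ with an absolute constant.

Fix $n$ and $r$. Let $V=\F_2^{r+k}$, let $E$ be a subspace of dimension $\min\{2k,r+k\}$, and choose $v_1,\dots,v_n\in V$ independently and uniformly. Independently, select each subspace of $E$ with probability $p:=(1+3\eta)\alpha$. Let $\A$ consist of the $r$-sets that are degenerate or have a selected trace. By~\eqref{EQ:degenerate}, the expected density of $\A$ is at most
\[
    p+2^{1-k}\le p+2\alpha/m\le(1+4\eta)\alpha.
\]

Condition on the vectors. A daisy with at least $m$ degenerate edges already has $m$ edges in $\A$. By Lemma~\ref{LEM:distinct}, every other daisy has an independent stem $S$ and at least $(1-\eta)\binom ts$ distinct traces. Identify $V/U(S)$ with $\F_2^{s+k}$. The trace of an edge $S\cup T$ is the preimage of $\langle T\rangle$ under the quotient map $E\to\F_2^{s+k}$. Thus the set of traces of the daisy is determined by this linear map and the images of the $t$ petal vectors. The number of possible sets of traces is therefore at most
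\[
    2^{(s+k)(2k+t)}\le2^{6kt},
\]
regardless of $n$ and $r$.

Since $p(1-\eta)\binom ts\ge(1+\eta)m$, Lemma~\ref{LEM:Chernoff} shows that $\A$ fails to be an $(s,t,\alpha)$-cover with probability at most $2^{6kt}e^{-\eta^2m/4}$. This is at most $\eta$ by the choice of $C_1$. Some outcome is therefore a cover of density at most $(1+4\eta)\alpha/(1-\eta)\le(1+6\eta)\alpha$.
\end{proof}

To pass to larger $t$, we intersect a cover with the family of sets deleted in Peji\'c's construction~\cite{Pej26}.

\begin{lemma}\label{LEM:split}
Let $s\ge2$, let $q$ be a prime power, and suppose that $u:=\lfloor t/(q+1)\rfloor>s^2$. Put $t_0:=\lceil u-u/s\rceil$. Then
\begin{equation}\label{EQ:binomial}
    \left(1-\frac{s^2}u\right)\binom ts\le(q+1)^s\binom us\le\binom ts,
\end{equation}
and, for $0<\beta\le1$,
\[
    \tau\left(s,\,t,\,\left(1-\frac{s^2}u\right)\frac{\beta}{(q+1)^{s-1}}\right)
    \le\frac{\tau(s,t_0,\beta)}{(q-1)^{s-1}}.
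\]
\end{lemma}

\begin{proof}
For $0\le i<s$, the ratio $(q+1)(u-i)/(t-i)$ lies between $1-s/u$ and $1$. Multiplying these ratios gives~\eqref{EQ:binomial}.

Fix $n$ and $r$, and take an $(s,t_0,\beta)$-cover $\A_0$ of density at most $\tau(s,t_0,\beta)$. Assign independent uniform vectors in $\F_q^{r-s+2}$ to the vertices. Let $\A$ consist of the members of $\A_0$ whose vectors lie in a common linear hyperplane. A given $r$-set has this property with probability at most
\[
    \frac{q^{r-s+2}}{q-1}\cdot q^{-r}\le(q-1)^{1-s}.
\]
Fix an outcome in which $\A$ has density at most $(q-1)^{1-s}\tau(s,t_0,\beta)$.

Consider an $(s,t)$-daisy. The vectors of its stem lie in a subspace of codimension $2$, and the $q+1$ hyperplanes through this subspace cover the whole space. Assign each petal to one such hyperplane containing its vector, and let $x_0,\dots,x_q$ be the sizes of the resulting classes. By the averaging in Lemma~\ref{LEM:basic}(iii), a class with $x_j\ge t_0$ supplies at least $\beta\binom{x_j}s$ edges of $\A_0$. All of these belong to $\A$.

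The increasing affine function
\[
    f(x):=\binom{u-1}{s-1}\left(x-u+\frac us\right)
\]
agrees with $\binom xs$ at $x=u-1$ and $x=u$. By convexity, $f(x)\le\binom xs$ for all integers $x\ge0$. Moreover, $f(x)\le0$ for integers $x<t_0$. The number of edges of the daisy in $\A$ is thus at least
\[
    \beta\sum_{j=0}^qf(x_j)=\beta(q+1)f\left(\frac t{q+1}\right)\ge\beta(q+1)\binom us.
\]
The lemma follows from~\eqref{EQ:binomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
The lower bound follows by averaging. For the upper bound, we may assume that $\varepsilon\le1$. Put $\eta:=\varepsilon/20$ and $\alpha:=m/\binom ts$. By Lemma~\ref{LEM:basic}, it suffices to prove that $\tau(s,t,\alpha)\le(1+\varepsilon)\alpha$ when $t\ge2s$. Take $C_1,s_1,\alpha_1$ from Lemma~\ref{LEM:polynomial}. Choose $s_2$ large in terms of these constants and $\eta$, and then choose $C$ large in terms of all of them.

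\medskip\noindent\textbf{Case 1: $s<s_2$.}
Since $\alpha\le1/C$, the prime number theorem provides a prime $q$ with
\[
    (1+2\eta)\alpha\le(q+1)^{1-s}\le(q-1)^{1-s}\le(1+3\eta)\alpha.
\]
The assumption $m\ge Ch(s,t)$ gives $\alpha\ge Ct^{1-s}$. Hence $(t/(q+1))^{s-1}\ge C$, and so $u=\lfloor t/(q+1)\rfloor\ge s^2/\eta$. In particular, $\alpha\le(1-s^2/u)(q+1)^{1-s}$. Lemma~\ref{LEM:split} with $\beta=1$ yields $\tau(s,t,\alpha)\le(1+3\eta)\alpha$.

\medskip\noindent\textbf{Case 2: $s\ge s_2$.}
Keep $s$ and $\alpha$ fixed. By Lemma~\ref{LEM:basic}(iii), we may take $t\ge2s$ minimal subject to $\alpha\binom ts\ge10C_1h(s,t)$. If $t\le s^5$, then Lemma~\ref{LEM:polynomial} applies. Otherwise minimality gives
\begin{equation}\label{EQ:minimal}
    10C_1ts\log s\le\alpha\binom ts\le20C_1ts\log s.
\end{equation}
Let $q$ be a power of $2$ with $t/(4s^3)<q\le t/(2s^3)$, and define $u$ and $t_0$ as in Lemma~\ref{LEM:split}. Then $q>s^2/4$, $s^3\le u\le4s^3$, and $2s\le t_0\le s^5$. Put
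\[
    \beta:=\frac{\alpha(q+1)^{s-1}}{1-s^2/u}.
\]
We check the remaining hypotheses of Lemma~\ref{LEM:polynomial} for $(s,t_0,\beta)$. Since $\binom{t_0}s\ge(1-2/s)^s\binom us\ge\frac1{10}\binom us$, the lower bounds in~\eqref{EQ:binomial} and~\eqref{EQ:minimal} give
\[
    \beta\binom{t_0}s\ge\frac{\alpha\binom ts}{10(q+1)}\ge C_1us\log s\ge C_1h(s,t_0).
\]
The upper bounds give
\[
    \beta\binom us\le\frac{2\alpha\binom ts}{q+1}\le40C_1(u+1)s\log s\le s^5,
\]
so $\beta\le\alpha_1$. Lemmas~\ref{LEM:polynomial} and~\ref{LEM:split} now imply
\[
    \tau(s,t,\alpha)\le\frac{(1+6\eta)\beta}{(q-1)^{s-1}}
    =\frac{1+6\eta}{1-s^2/u}\left(\frac{q+1}{q-1}\right)^{s-1}\alpha
    =(1+6\eta)\bigl(1+O(1/s)\bigr)\alpha.
\]
This is at most $(1+\varepsilon)\alpha$ by the choice of $s_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:daisy}]
By Lemma~\ref{LEM:basic}, $\delta(s,t)=\delta(\kappa,t)\ge1-\pi(K_t^\kappa)$, so the lower bound follows from Theorem~\ref{THM:deCaen}.

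Let $C_0\ge2$ be a constant given by Theorem~\ref{THM:main} for $\varepsilon=1$, and put $m:=C_0h(s,t)\ge1$. If $m\le\binom ts/C_0$, then $\delta(s,t)\le2m/\binom ts$. Otherwise $\delta(s,t)\le1\le C_0m/\binom ts$. In either case $\delta(s,t)\le C_0^2h(s,t)/\binom ts$. Since $\binom ts=\frac t\kappa\binom{t-1}{\kappa-1}$, this is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{THM:cube}}\label{SEC:cube}

A subcube meets several layers, so we now let the spaces $V$ and $E$ move with the layer.

\begin{proof}[Proof of Theorem~\ref{THM:cube}]
The lower bound again follows by averaging. Fix $\ell$, write $N=N_\ell$, and refer to $\ell$-faces simply as faces. Assume that $\varepsilon\le1$, and put $\eta:=\varepsilon/10$ and $\alpha:=m/N(d)$. Choose $C_1$ large in terms of $\eta$, then $d_1$ large, and finally $C$ large. We may assume that $(1+\varepsilon)\alpha<1$, since otherwise there is nothing to prove.

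Suppose first that $\alpha>1/N(d_1)$. Put $g:=\lceil N(d_1)/\eta\rceil$ and $j:=\lceil(1+\eta)\alpha g\rceil$. Take all faces whose lowest vertex has size congruent to one of $1,\dots,j$ modulo $g$. Their limiting density is $j/g\le(1+2\eta)\alpha$. In any $d$-dimensional subcube, the size of the lowest vertex of a random face is a translate of $\operatorname{Bin}(d-\ell,1/2)$, whose distribution modulo $g$ tends to uniform as $d\to\infty$. The inequality $Cd^2\le N(d)$ forces $d$ to be large, so every such subcube contains at least $\alpha N(d)$ chosen faces.

Now suppose that $\alpha\le1/N(d_1)$. A family containing a proportion at least $\alpha$ of the faces of every $d'$-dimensional subcube has the same property for all larger subcubes. We may therefore replace $d$ by the least positive integer with $\alpha N(d)\ge C_1d^2$, and $m$ by $\alpha N(d)$. Then
\[
    d\ge d_1\qquad\text{and}\qquad C_1d^2\le m\le4C_1d^2.
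\]

Let $n$ be large, and choose $v_1,\dots,v_n\in\F_2^{n+2d}$ independently and uniformly. For $X\subseteq[n]$, let $U_j(X)\subseteq\F_2^j$ be the projection of $U(X)$ to the first $j$ coordinates. A set $X$ of size $r\ge2d$ is \emph{regular} if
\[
    \dim U_{r+d}(X)=r\qquad\text{and}\qquad U_{r-d}(X)=\F_2^{r-d}.
\]
By~\eqref{EQ:degenerate}, it is irregular with probability at most $2^{1-d}$. Whether or not $X$ is regular, its \emph{label} is the pair consisting of the residue of $r$ modulo $d+1$ and the subspace
\[
    \{y\in\F_2^{4d}:(0^{r-2d},y)\in U_{r+2d}(X)\}.
\]
This subspace is the trace of $X$ when $V=\F_2^{r+2d}$ and $E$ is spanned by the last $4d$ coordinate vectors. The label of an edge is the ordered pair of the labels of its lower and upper endpoints.

Select each possible face label independently with probability $p:=(1+3\eta)\alpha$. Let $\A$ consist of the faces that have a vertex of size less than $3d$, an irregular vertex, or a selected label. Its expected density is at most
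\[
    o_{n\to\infty}(1)+2^{2-d}+p\le(1+5\eta)\alpha.
\]

Consider a subcube $Q=\{S\cup T:T\subseteq P\}$, where $S\cap P=\emptyset$ and $|P|=d$. If $|S|<2d$, then all faces of $Q$ lie in $\A$. If $Q$ has at least $\alpha2^d$ irregular vertices, then at least $\alpha N(d)=m$ of its faces contain one, and these faces lie in $\A$. Call $Q$ \emph{relevant} if neither alternative holds.

\begin{claim}\label{CLAIM:patterns}
Order the $d$ directions of each subcube. At most $(d+1)2^{36d^2}$ different labellings of $\{0,1\}^d$ arise from relevant subcubes.
\end{claim}

\begin{proof}
Put $a:=|S|$, and let $\bar v_i$ be the projection of $v_i$ to the first $a+3d$ coordinates. Consider the subspace
\[
    \Lambda:=\Bigl\{(c,z)\in\F_2^P\times\F_2^{5d}:
    (0^{a-2d},z)+\sum_{i\in P}c_i\bar v_i\in U_{a+3d}(S)\Bigr\}
\]
of $\F_2^{6d}$. To find the subspace in the label of $S\cup T$, take all $(c,z)\in\Lambda$ such that $c$ is supported on $T$ and the first $|T|$ coordinates of $z$ vanish, and record the next $4d$ coordinates of $z$. Thus the labelling is determined by $\Lambda$ and the residue of $a$. There are at most $2^{36d^2}$ choices for $\Lambda$.
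\end{proof}

Call a vertex $S\cup T$ of $Q$ \emph{central} if $d/3\le|T|\le2d/3$, and put $K:=2\cdot9^6$.

\begin{claim}\label{CLAIM:fibres}
In a relevant subcube, at most $K$ central vertices have any given label.
\end{claim}

\begin{proof}
A \emph{frame} is an interval $\{S\cup T:R\subseteq T\subseteq Z\}$ with $R\subseteq Z\subseteq P$ and $|R|=|P\setminus Z|=3$. It is \emph{good} if $S\cup R$ and $S\cup Z$ are regular.

Labels are distinct within a good frame. Indeed, two of its vertices $X,X'$ with the same label have the same size $r$. Since $|S\cup R|\ge r-d$ and $|S\cup Z|\le r+d$, regularity shows that $X\cap X'$ is spanning and $X\cup X'$ is independent with respect to the spaces $V,E$ of layer $r$. Hence $X=X'$ by Lemma~\ref{LEM:modular}.

The subcube has fewer than $\alpha2^d\le4C_1d^2$ irregular vertices, so at most $4C_1d^5$ frames are not good. A central vertex $S\cup T$ lies in $\binom{|T|}3\binom{d-|T|}3\ge(d/9)^6$ frames. As $d\ge d_1$, at least $d^6/K$ of these are good. Vertices with the same label share no good frame, and there are at most $d^6$ frames in total. The claim follows.
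\end{proof}

Condition on the vectors. Since $d$ is large, at least $(1-\eta)N(d)$ faces of a relevant subcube have only central vertices. By Claim~\ref{CLAIM:fibres}, each label occurs on at most $K^2$ of these faces. Apply Lemma~\ref{LEM:Chernoff} with these multiplicities as weights, and take a union bound over the labellings in Claim~\ref{CLAIM:patterns}. The probability that some $d$-dimensional subcube has fewer than $m$ faces in $\A$ is at most
\[
    (d+1)2^{36d^2}\exp\left(-\frac{\eta^2C_1d^2}{4K^2}\right)\le\eta.
\]
Consequently, some outcome has at least $m$ faces in every such subcube and density at most $(1+5\eta)\alpha/(1-\eta)\le(1+\varepsilon)\alpha$.
\end{proof}

\begin{thebibliography}{HHLZZ26}

\bibitem[AKS07]{AKS07}
N.~Alon, A.~Krech, and T.~Szab\'o.
Tur\'an's theorem in the hypercube.
\emph{SIAM J. Discrete Math.}, 21:66--72, 2007.

\bibitem[Alo24]{Alo24}
N.~Alon.
Erasure list-decodable codes and Tur\'an hypercube problems.
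\emph{Finite Fields Appl.}, 100:102513, 2024.

\bibitem[BLM11]{BLM11}
B.~Bollob\'as, I.~Leader, and C.~Malvenuto.
Daisies and other Tur\'an problems.
\emph{Combin. Probab. Comput.}, 20:743--747, 2011.

\bibitem[dC83]{Cae83}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.}, 16:5--10, 1983.

\bibitem[EIL24]{EIL24}
D.~Ellis, M.-R.~Ivan, and I.~Leader.
Tur\'an densities for daisies and hypercubes.
\emph{Bull. Lond. Math. Soc.}, 56:3838--3853, 2024.

\bibitem[FR85]{FR85}
P.~Frankl and V.~R\"odl.
Lower bounds for Tur\'an's problem.
\emph{Graphs Combin.}, 1:213--216, 1985.

\bibitem[HHLZZ26]{HHLZZ26}
J.~Hou, X.~Hou, X.~Liu, J.~Zeng, and Y.~Zhang.
A note on the $t$-partite link problem of F\"uredi.
arXiv:2605.11049, 2026.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

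\bibitem[JT10]{JT10}
J.~R.~Johnson and J.~Talbot.
Vertex Tur\'an problems in the hypercube.
\emph{J. Combin. Theory Ser. A}, 117:454--465, 2010.

\bibitem[Pej26]{Pej26}
M.~Peji\'c.
A note on Tur\'an densities of daisies and hypergraph products.
arXiv:2611.25244, 2026.

\bibitem[PYZ26]{PYZ26}
O.~Pikhurko, J.~Yang, and X.~Zhu.
Tur\'an densities of hypergraph augmentations.
arXiv:2610.11757, 2026.

\bibitem[Sid97]{Sid97}
A.~Sidorenko.
Upper bounds for Tur\'an numbers.
\emph{J. Combin. Theory Ser. A}, 77:134--147, 1997.

\end{thebibliography}
\end{document}
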